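\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Odd}{Odd}
\DeclareMathOperator{\Even}{Even}

\title{\textbf{A short proof of the Ban--Linial Conjecture for cycle permutation graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$2$--bisection} of a cubic graph colours half of the vertices black and half of them white, so that no vertex has two neighbours of its own colour. According to a conjecture of Ban and Linial, \emph{the only bridgeless cubic graph with no $2$--bisection is the Petersen graph}. Abreu, Goedgebeur, Labbate and Mazzuoccolo confirmed this for cycle permutation graphs.

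We give a short, self--contained proof of their theorem. The colouring is built from one well--chosen edge, and this edge is found by a pigeonhole argument on four pairs of edges. No result on edge colourings is used, and generalised Petersen graphs need no separate treatment.
\end{abstract}

\section{Introduction}\label{intro}

Graphs are assumed to be finite and simple. By a \emph{colouring} we mean any assignment of the colours black and white to the vertices. An edge is \emph{monochromatic} if its ends have the same colour, and it is then called black or white accordingly. A colouring is \emph{valid} if each vertex has at most one neighbour of its own colour. Equivalently, both colour classes induce subgraphs whose components have at most two vertices. A \emph{$2$--bisection} is a valid colouring with equally many black and white vertices.

\begin{conjecture}[Ban--Linial~\cite{BL}]\label{banlinial}
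If a bridgeless cubic graph has no $2$--bisection, then it is the Petersen graph.
\end{conjecture}

The conjecture is known for $3$--edge colourable graphs~\cite{BL}, claw--free graphs~\cite{claw}, treelike snarks~\cite{Z} and several families of Halin snarks~\cite{LHLL}. Recently, Mamleev and Shapko~\cite{MS} and Hao, Luo and M\'a\v{c}ajov\'a~\cite{HLM} showed that every cubic graph has a valid colouring whose classes differ in size by at most two. That result also covers the Petersen graph, and it does not decide when the classes can be made equal.

A \emph{cycle permutation graph} is formed by two disjoint cycles of the same length together with a perfect matching between them. Abreu, Goedgebeur, Labbate and Mazzuoccolo~\cite[Section~2.1]{AGLM} proved Conjecture~\ref{banlinial} for these graphs, and theirs is the only earlier proof that we know of. It first normalises the permutation $p$ which describes the matching. Two lemmas then reduce the problem to the case where all consecutive differences of $p$ are even and all those of $p^{-1}$ are odd. The generalised Petersen graphs $GP(n,\frac{n-1}{2})$ are handled through the edge colouring theorem of Castagna and Prins~\cite{CP}, and a further construction settles the remaining graphs.

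Our aim is to give a simpler proof. The colourings that we obtain are of the kinds introduced in~\cite{AGLM}. Condition~(i) of Definition~\ref{suitable} corresponds to the \emph{good configurations} of that paper, and Proposition~\ref{colour} merges their colouring with a one--sided version of the procedure giving its \emph{Type~I} and \emph{Type~II} colourings. The new ingredient is Lemma~\ref{exists}. There, a count at one matching edge replaces the normalisation and both parity lemmas, and a closed walk of length five isolates the Petersen graph without any appeal to~\cite{CP}. The whole proof is in Section~\ref{cyperm}, and it relies on none of the results quoted above.

\section{$2$--bisections of cycle permutation graphs}\label{cyperm}

Let $G$ be a cycle permutation graph whose two cycles $C_1$ and $C_2$ have length $n\ge 3$. We call these cycles the \emph{rims} and the matching edges the \emph{spokes}. The \emph{mate} $x'$ of a vertex $x$ is the other end of the spoke at $x$. Since the spokes are pairwise disjoint, a colouring of $G$ is valid provided that
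\begin{itemize}
\item the monochromatic rim edges are pairwise disjoint, and
\item each end of such an edge differs in colour from its mate.
\end{itemize}

If $n$ is even, then colouring each rim alternately gives a $2$--bisection. We therefore assume that $n$ is odd until we reach Theorem~\ref{main}.

For a rim edge $e=xy$, the vertices $x'$ and $y'$ cut the other rim into a path $\Odd(e)$ of odd length and a path $\Even(e)$ of even length. An \emph{end edge} of a path is its first or its last edge. We draw an \emph{arrow} $e\to f$ whenever $f$ is an end edge of $\Odd(e)$.

\begin{definition}\label{suitable}
A rim edge $e$ is \emph{suitable} if at least one of the following holds:
\begin{enumerate}
\item[(i)] $f\to e$ for some end edge $f$ of $\Odd(e)$;
\item[(ii)] $f\to e$ for both end edges $f$ of $\Even(e)$, and $\Even(e)$ has length at least~$4$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{colour}
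If $G$ has a suitable edge, then $G$ has a $2$--bisection.
\end{proposition}

\begin{proof}
Let $e$ be a suitable edge, say of $C_1$. Colour $C_1$ so that $e$ is white and no other edge of $C_1$ is monochromatic. Observe that
\begin{equation}\label{white}
\text{if $f\to e$, then both ends of $f$ have white mates.}
\end{equation}
Indeed, these mates are the ends of $\Odd(f)$, which consists of the white edge $e$ followed by an alternately coloured path of even length.

Label the vertices of $C_2$ in cyclic order as $v_0,\ldots,v_{n-1}$, with $\Odd(e)=v_0v_1\ldots v_m$. If (i) holds, choose the labelling so that $v_0v_1\to e$. As $v_0'$ and $v_m'$ are white and $m$ is odd, the colours of $v_0',\ldots,v_m'$ cannot alternate. Let $i<m$ be the least index for which $v_i'$ and $v_{i+1}'$ have the same colour. Colour $C_2$ so that $v_0$ is black and $g=v_iv_{i+1}$ is its only monochromatic edge.

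The colour changes $m-1$ times along $\Odd(e)$, so $v_m$ is black too. Thus both ends of $e$ have black mates. The sequences $v_0,\ldots,v_i$ and $v_0',\ldots,v_i'$ both alternate and they start with opposite colours, so both ends of $g$ differ in colour from their mates. Hence the colouring is valid. If $g$ is black, then $C_1$ has one extra white vertex and $C_2$ has one extra black vertex, and we have a $2$--bisection. This happens whenever (i) holds, because then $i=0$ by~\eqref{white}.

So suppose that $g$ is white and (ii) holds. Then $G$ has $n+1$ white vertices. The inner vertices $v_{m+1},\ldots,v_{n-1}$ of $\Even(e)$ alternate in colour, the first and the last being white. Switch all of their colours. This leaves exactly $n$ white vertices, and it does not affect $C_1$ or $\Odd(e)$, which contain $e$, $g$ and the mates of their ends. The only new monochromatic rim edges are the two end edges of $\Even(e)$, which become black. They avoid the white edge $g$. By~(ii) and~\eqref{white}, they are disjoint from each other and their ends have white mates. So the new colouring is a $2$--bisection.
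\end{proof}

It remains to find a suitable edge.

\begin{lemma}\label{exists}
If $G$ has no suitable edge, then $G$ is the Petersen graph.
\end{lemma}

\begin{proof}
Since (i) fails for every rim edge, we never have both $e\to f$ and $f\to e$.

Take any spoke $xx'$. Let $e_1,e_2$ be the rim edges at $x$, and let $f_1,f_2$ be those at $x'$. The path $\Odd(e_j)$ has $x'$ as an end, so each $e_j$ sends an arrow to $f_1$ or $f_2$. Likewise, each $f_k$ sends an arrow to $e_1$ or $e_2$. No two of these four arrows join the same pair $\{e_j,f_k\}$, and there are only four such pairs. Therefore \emph{every pair $\{e_j,f_k\}$ is joined by an arrow}.

Now let $e$ be any rim edge and let $f$ be an end edge of $\Even(e)$. Then $e$ and $f$ meet opposite ends of a spoke, so they are joined by an arrow. As $f$ is not in $\Odd(e)$, this arrow is $f\to e$. Since (ii) fails, it follows that $\Even(e)$ has length $2$, for every edge $e$ of either rim.

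Fix a rim edge $e$, and let $f$ and $h$ be the two edges of $\Even(e)$. Then $\Even(f)$, $\Even(h)$ and $e$ form a closed walk of length $5$ inside one rim. A closed walk of odd length contains a cycle, so $n\le 5$. If $n=3$, then $\Odd(e)$ is a single edge $d$ and $e\to d\to e$, which is excluded. Hence $n=5$, and adjacent vertices of $C_1$ have mates at distance two in $C_2$. This is the Petersen graph, drawn as a pentagon joined to a pentagram.
\end{proof}

\begin{theorem}[Abreu, Goedgebeur, Labbate and Mazzuoccolo~\cite{AGLM}]\label{main}
Every cycle permutation graph other than the Petersen graph has a $2$--bisection.
\end{theorem}

\begin{proof}
If the rims have even length, colour them alternately. Otherwise, Lemma~\ref{exists} gives a suitable edge, and Proposition~\ref{colour} applies.
\end{proof}

We close by noting that the switch in Proposition~\ref{colour} cannot be avoided by a better choice of $e$ and $g$. Take rims $u_0\ldots u_8$ and $v_0\ldots v_8$ with spokes $u_jv_{2j}$, indices modulo $9$. This is the graph $GP(9,2)$, which is mentioned in~\cite{AGLM} as having no good configuration. Suppose that it has a $2$--bisection with just one monochromatic edge on each rim. By symmetry, we may assume that $u_0u_1$ is white. Then $v_0$ and $v_2$ are black, and the second monochromatic rim edge is black, so it is one of $v_2v_3$, $v_4v_5$, $v_6v_7$, $v_8v_0$. But each of these has an end with a black mate, namely $u_6$, $u_2$, $u_8$, $u_4$ respectively, a contradiction.

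\end{document}
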